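\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\shat}{\hat s}
\newcommand{\kh}{\hat{\mathbf k}}
\newcommand{\ph}{\hat{\mathbf p}}
\newcommand{\dhh}{\hat{\mathbf d}}
\newcommand{\bj}{\mathbf j}
\newcommand{\bs}{\mathbf s}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\ev}[1]{\langle{\cal O}_{#1}\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Tr}{Tr}

\title{Top quark spin correlations at hadron colliders
beyond next-to-next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The QCD corrections to $t\bar t$ spin correlations are known numerically
through NNLO. We determine their leading terms analytically, to all orders
in $\alpha_s$, in two limits. For $q\bar q\to t\bar tX$ near threshold we
obtain resummed expressions for five standard correlations and give the
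N$^3$LO coefficients. They show that no quantization axis keeps the spins
fully correlated. For $\langle4\,\bs_1\cdot\bs_2\rangle$ we also obtain the
NLO correction to $q\bar q$ annihilation in closed form at all energies, and
the leading high-energy logarithms to all orders in the $q\bar q$, $qg$ and
$gg$ channels.
\end{abstract}

The spin state in which a top quark pair is created survives until the quarks
decay, and it can be read off from the angular distributions of the decay
products. It is now measured well enough at the LHC to establish entanglement
\cite{LHC}. These measurements have drawn attention to regions of phase space
where the perturbation series contains enhanced terms at every order. In this
paper we compute such terms for the spin correlations.

We mainly study the parton reaction
\begin{equation}
q(p_1)+\bar q(p_2)\to t(k_1)+\bar t(k_2)+X
\label{eq:reac}
\end{equation}
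with massless incoming quarks and on-shell top quarks of pole mass $m$. We
write $\shat=(p_1+p_2)^2$, $\rho=4m^2/\shat$ and $\beta=\sqrt{1-\rho}$. The
production density matrix for (\ref{eq:reac}) was computed at NLO by
Bernreuther, Brandenburg and Si \cite{BBS}, who evaluated numerically the
expectation values of
\begin{align}
{\cal O}_1&=4\,\bs_1\cdot\bs_2, &
{\cal O}_2&=4(\kh_1\cdot\bs_1)(\kh_2\cdot\bs_2),\nonumber\\
{\cal O}_3&=4(\ph\cdot\bs_1)(\ph\cdot\bs_2), &
{\cal O}_4&=4(\ph_2^*\cdot\bs_1)(\ph_1^{**}\cdot\bs_2),\nonumber\\
{\cal O}_5&=4(\dhh_1\cdot\bs_1)(\dhh_2\cdot\bs_2).
\label{eq:obs}
\end{align}
Here $\bs_{1,2}$ are the $t$ and $\bar t$ spins and $\ph$ is the quark
direction. The beam-line axes $\ph_2^*$ and $\ph_1^{**}$ point along
${\bf p}_2$ in the $t$ rest frame and along ${\bf p}_1$ in the $\bar t$ rest
frame. The `optimal' axes
$\dhh_i\propto-\ph+(1-k_i^0/m)(\ph\cdot\kh_i)\kh_i$ give $\ev5=1$ at Born
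level \cite{MP}. The first observable measures the cross section
$\sigma_{\rm sing}$ for a pair of total spin zero:
\begin{equation}
\ev1=1-4\,\sigma_{\rm sing}/\sigma .
\label{eq:O1def}
\end{equation}

The NLO calculation was extended to all parton channels in \cite{BBSU}. The
polarised two-loop amplitudes were given in \cite{CCP} as grids and kinematic
expansions, and analytic two-loop results have appeared recently
\cite{Buccioni}. The most accurate predictions for spin correlations are the
numerical NNLO results of \cite{NNLO}. Beyond that order, Coulomb corrections
\cite{FKS} have been included by multiplying each colour component of the
Born term with an S-wave factor \cite{NRR}. This changes the mixture of
channels in a hadron collision, but the factor cancels in the normalised spin
state produced by $q\bar q$ annihilation. The loss of entanglement through
gluon emission has been studied at the one-gluon level, see \cite{Aoude}.
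High-energy logarithms have been resummed for the spin-summed cross section
\cite{CCH,BE}. To our knowledge, no term beyond NNLO has been given for the
correlations (\ref{eq:obs}) in reaction (\ref{eq:reac}).

We obtain three results. The first is the leading threshold behaviour of all
five correlations to all orders in $\alpha_s/\beta$,
Eqs.~(\ref{eq:O2})--(\ref{eq:O5}) and (\ref{eq:O1}). The second is the exact
NLO expression for $\ev1$, Eq.~(\ref{eq:NLO}). The third is the spin-singlet
impact factor (\ref{eq:H}), which fixes the leading high-energy logarithms of
$\ev1$ at every order and in every parton channel. For the last two results
the rest frames of $t$ and $\bar t$ are reached by rotation-free boosts from
the $t\bar t$ rest frame, as in \cite{BBSU} and in the experiments. The
threshold results hold also if one starts from the parton c.m.\ frame, as in
\cite{BBS}.

We begin with a selection rule. Without radiation, chirality conservation and
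parity leave one spin-singlet amplitude for each of the colour structures
$1\otimes1$ and $T^a\otimes T^a$:
\begin{equation}
F(\shat,\cos\theta)\;
\bar v(p_2)(\slashed k_1-\slashed k_2)\gamma_5u(p_1)\;
\bar u(k_1)\gamma_5v(k_2).
\label{eq:CP}
\end{equation}
Charge conjugation exchanges $p_1\leftrightarrow p_2$ and
$k_1\leftrightarrow k_2$. It preserves the scattering angle $\theta$, both
colour structures, the axial current and the pseudoscalar density, and it
reverses $k_1-k_2$. Hence $F=0$ at any number of loops. This is the familiar
rule $CP=(-1)^{S+1}$ for a fermion pair. The state without radiation is thus
a spin triplet, which we describe by a complex vector $\bpsi$. For a unit
vector ${\bf a}$,
\begin{equation}
\langle4({\bf a}\cdot\bs_1)({\bf a}\cdot\bs_2)\rangle
=1-2|{\bf a}\cdot\bpsi|^2/|\bpsi|^2 .
\label{eq:axis}
\end{equation}
At Born level
\begin{equation}
\bpsi=\bj-(1-\sqrt\rho)\,\kh(\kh\cdot\bj),
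\label{eq:born}
\end{equation}
where $\kh$ is the top direction in the pair rest frame and the current
$j^\mu=\bar v(p_2)\gamma^\mu u(p_1)$ is transverse to the beam. In
expectation values we set $|\bj|=1$ and average over its two directions.

Near threshold we count $\alpha_s\sim\beta\sim v$. A term
$\alpha_s^k\beta^l$ is of order $v^{k+l}$, and the symbol $O(v^n)$ allows
logarithms. We use the standard effective theory for this region \cite{EFT}.
In it the pair is created by a local vertex, propagates in potentials, and
couples to gluons of energy $E_g\sim mv^2$. Relative to the leading
amplitude, these ingredients have the following sizes.
\begin{enumerate}
\item[(a)] The Coulomb potential $-\kappa_R/r$ is of order one and must be
summed. For a colour singlet $\kappa_1=4\alpha_s/3$, and for an octet
$\kappa_8=-\alpha_s/6$. We define
\begin{equation}
H_R=-\frac{\nabla^2}m-\frac{\kappa_R}r,\qquad
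a_R=\frac{\kappa_R}\beta,\qquad
S_R=\frac{\pi a_R}{1-e^{-\pi a_R}} .
\end{equation}
\item[(b)] A $k$-loop production vertex with $l$ powers of the relative
momentum is of order $v^{k+l}$.
\item[(c)] Spin-dependent potentials start at order $v^2$, with the
Breit--Fermi terms. The other potentials conserve spin and orbital angular
momentum.
\item[(d)] A gluon couples with strength $g$ in the eikonal approximation,
and with strength $gv$ through the chromoelectric dipole. Neither coupling
depends on spin. Every other coupling costs at least $gE_g/m\sim gv^2$.
Turning both incoming quarks into gluons by soft quark emission costs
$g^2v^2$.
\end{enumerate}
The two definitions of the rest frames differ by Wigner rotations of order
$vE_g/m\sim v^3$, which will be negligible.

The leading amplitude is an octet S wave with $\bpsi=\bj$, for which
${\cal O}_1$ and ${\cal O}_3$ equal one. By (\ref{eq:O1def}) and
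(\ref{eq:axis}), the deviation from one is the squared norm of a small
component of the amplitude, so we need only the leading term of that
component. The same applies to ${\cal O}_5$, whose axis is tilted from the
beam by $O(v^2)$.

Consider first the component $\ph\cdot\bpsi$. It vanishes for every S wave
without radiation, because $J_z=\pm1$. There is no P wave at tree level. By
(b)--(d), the component therefore starts at order $v^2$ and has three
sources: the tree-level D-wave vertex, the tensor potential acting on the
S wave, and the one-loop P-wave vertex. Amplitudes with radiation contribute
$O(g^2v^4)=O(v^5)$ to its squared norm. We now compute the three terms.

The D wave is found from the outgoing solution of
\begin{equation}
\Big(H_8-\frac{3\kappa_8}{2m^2r^3}\,{\sf Q}-m\beta^2\Big)\boldsymbol\Psi
=\Big(\bj+\frac{\nabla(\nabla\cdot\bj)}{2m^2}\Big)\delta^3({\bf r}),
\qquad {\sf Q}_{ij}=\hat r_i\hat r_j-\tfrac13\delta_{ij}.
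\end{equation}
The source is the expansion of (\ref{eq:born}). The term with ${\sf Q}$ is
the tensor potential $\kappa_8S_{12}/(4m^2r^3)$, since $S_{12}=-6{\sf Q}$ on
triplet states. The remaining potentials only renormalise the S wave at this
order. Put $\boldsymbol\Psi=(u+w{\sf Q})\bj/r$, $k=m\beta$ and $c=m\kappa_8$.
To lowest order $u''=-(k^2+c/r)u$, and
\begin{equation}
{\cal L}w=\frac{3c\,u}{2m^2r^3},\qquad
{\cal L}=-\frac{d^2}{dr^2}+\frac6{r^2}-\frac cr-k^2 .
\label{eq:radial}
\end{equation}
The source requires $w\to3u(0)/(2m^2r^2)$ as $r\to0$; the tensor potential
generates only a $1/r$ singularity. This condition fixes the outgoing
solution uniquely. Using the equation for $u$, one verifies by
differentiation that
\begin{align}
w_1&=u'+\Big(\frac c6-\frac3r\Big)u, & {\cal L}w_1&=-\frac{12u}{r^3},
\nonumber\\
w_2&=\frac{u'}r+\Big(\frac{k^2}3-\frac1{r^2}\Big)u, &
{\cal L}w_2&=-\frac{3cu}{r^3}.
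\end{align}
Thus $w=(cw_1-6w_2)/(4m^2)$ solves (\ref{eq:radial}) and has the required
singularity. At large $r$ we have $u'\to iku$, so that $w/u\to-\delta$ with
\begin{equation}
\delta=\frac{\beta^2}2-\frac{i\kappa_8\beta}4-\frac{\kappa_8^2}{24}.
\label{eq:delta}
\end{equation}
The Coulomb series for the ratio of D wave to S wave terminates after three
terms. As a check, a vector current with Pauli form factor $F_2$ has
$\delta=\beta^2/2-\beta^2F_2$ at one loop, and the second term in
(\ref{eq:delta}) reproduces the known singularity $F_2\to i\kappa/(4\beta)$
\cite{Hoang}. That the Coulomb force keeps a D wave alive at threshold was
pointed out for $e^+e^-$ annihilation by Dmitriev and Milstein \cite{DM}.
Coulomb dressing of the vertex alone would give
$\beta^2/2-3i\kappa_8\beta/8-\kappa_8^2/16$, so the tensor potential cannot
be omitted.

The one-loop P wave comes from the two box diagrams, since a single
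$s$-channel gluon has $J^P=1^-$. For this calculation set $m=1$,
$p_{1,2}=n\pm p$ and $k_{1,2}=n\pm k$, with $n=(1,{\bf0})$ and $p=(0,\ph)$.
The gluons carry momenta $n\pm l$. We need the term linear in $k$ for triplet
polarisation $e=p$, and by $J_z$ conservation we may take $k\cdot p=0$. For
$e\cdot k=e\cdot n=0$, a top line $\bar u\Gamma v$ is projected on the
triplet by
\begin{equation}
\Tr[\Gamma(\slashed k_2-1)\slashed e(\slashed k_1+1)]
=-2\Tr[\Gamma\slashed e(1+\slashed n+\slashed n\slashed k)]+O(k^2).
\end{equation}
Without its colour factor, the Born amplitude is then $-2g^2\,j\cdot e$. The
two orderings of the gluons on the top line give equal terms linear in $k$.
Their sum is
\begin{equation}
-16\left\{\frac{\Sigma(k)-\Delta}{D_t}
+\frac{2\,l\cdot k\,\big([n,p]-\Sigma(l)\big)}{D_t^2}\right\}^{\mu\nu},
\qquad D_t=l^2-1,
\label{eq:tensor}
\end{equation}
where
\begin{gather}
[a,b]^{\mu\nu}=a^\mu b^\nu-b^\mu a^\nu,\qquad
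\Sigma^{\mu\nu}(a)=a^\mu p^\nu+p^\mu a^\nu-g^{\mu\nu}a\cdot p,\nonumber\\
\Delta=-(l\cdot k)[n,p]+(l\cdot n)[k,p]-(l\cdot p)[k,n].
\end{gather}
The tensor (\ref{eq:tensor}) vanishes when contracted with $(n+l)_\mu$, as it
must. The light quark line is $\bar v\gamma_\nu\slashed q\gamma_\mu u/q^2$
with $q=p-l$. By the Dirac equation, contraction with its numerator gives
\begin{align}
\Sigma(a)&\to2(p\cdot q)(a\cdot j), & [n,p]&\to2\,l\cdot j,\nonumber\\
[k,p]&\to2(n\cdot q)(k\cdot j), & [k,n]&\to2(p\cdot q)(k\cdot j).
\end{align}
The azimuthal average replaces $(l\cdot k)(l\cdot j)$ by
$-l_\perp^2\,k\cdot j/2$. The box amplitude becomes
$-g^4(k\cdot j)\,I/\pi^2$, with the finite integral
\begin{equation}
I=\int\frac{d^4l}{i\pi^2}\,\frac1{(l+n)^2(l-n)^2}
\left[\frac2{D_t}+\frac{l_\perp^2}{D_t^2}
-\frac{4l_\perp^2}{D_t^2\,q^2}\right].
\end{equation}
Let $s$ and $t$ be the sum and the absolute difference of the Feynman
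parameters of the gluon lines, and let $y$ be the parameter of $q^2$. The
combined denominator $\Omega_y=t^2-y^2+1-2s-i0$ is linear in $s$, and the
integrations are elementary:
\begin{align}
I&=\int_0^1dt\int_t^1ds\left[-\frac2{\Omega_0}+\frac{1-s}{\Omega_0}
+4\int_0^{1-s}dy\,\frac{1-s-y}{\Omega_y^2}\right]\nonumber\\
&=(2\ln2-i\pi)+\Big(\frac{1-\ln2}3+\frac{i\pi}6\Big)
+\Big(\frac{i\pi}2-2\ln2\Big)=\frac{1-\ln2-i\pi}3 .
\end{align}
The same constant occurs in the amplitude for $e^+e^-\to\chi_2$ of K\"uhn,
Kaplan and Safiani \cite{KKS}. Up to colour, the boxes thus add
$h\alpha_s\beta\,\kh\cdot\bj$ to $\ph\cdot\bpsi$, where
\begin{equation}
h=\frac2{3\pi}(1-\ln2-i\pi),\qquad
|h|^2=\frac49\Big[1+\frac{(1-\ln2)^2}{\pi^2}\Big].
\end{equation}

The colour factor is
$\frac14\{T^a,T^b\}\otimes\{T^a,T^b\}=\frac29\,1\otimes1
+\frac5{12}\,T^a\otimes T^a$. Relative to the Born term, its squared norm is
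$2/9$ in the colour singlet and $25/144$ in the octet. The outgoing $l=1$
Coulomb wave is $u'-u/r+cu/2$. Rescattering therefore multiplies the P wave
by the S-wave amplitude of the same colour and replaces $\beta$ by
$\beta-i\kappa_R/2$. Normalising to the octet S wave, we have at order $v^2$
\begin{align}
\ph\cdot\bpsi_8&=(\kh\cdot\bj)\Big[-\delta\cos\theta
+\frac5{12}h\alpha_s\Big(\beta-\frac{i\kappa_8}2\Big)\Big],\nonumber\\
|\ph\cdot\bpsi_1|^2&=\frac29|h|^2\alpha_s^2
\Big(\beta^2+\frac{\kappa_1^2}4\Big)\frac{S_1}{S_8}\,|\kh\cdot\bj|^2 .
\label{eq:amps}
\end{align}

Four of the correlations now follow from (\ref{eq:axis}). For ${\cal O}_3$ we
use the angular averages $1/3$ of $|\kh\cdot\bj|^2$ and $1/15$ of
$|\kh\cdot\bj|^2\cos^2\theta$. The interference of P and D waves averages to
zero. For ${\cal O}_5$ the axis is proportional to
$\ph+\frac12\beta^2\cos\theta\,\kh$, which replaces $\delta$ by
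$\delta-\beta^2/2$. The axes of ${\cal O}_4$ are
$\mp(\ph+\beta\kh_\perp)+O(v^2)$, so only the leading amplitude matters at
order $v^2$. For ${\cal O}_2$, the probability of zero spin projection on
$\kh$ is $\frac13-\frac49{\rm Re}\,\delta$. Here eikonal radiation leaves the
state unchanged. The other terms of order $v^2$ are linear in a P wave or in
the recoil; they are odd in $\kh$ and average to zero. We obtain
\begin{align}
\ev2&=-\frac13-\frac{4\beta^2}9+\frac{\kappa_8^2}{27}+O(v^3),
\label{eq:O2}\\
\ev3&=1-\frac{\beta^4}{30}-\frac{\kappa_8^2\beta^2}{360}
-\frac{\kappa_8^4}{4320}-{\cal P}+O(v^5),\label{eq:O3}\\
\ev4&=-1+\frac{2\beta^2}3+O(v^3),\label{eq:O4}\\
\ev5&=1-\frac{\kappa_8^2\beta^2}{120}-\frac{\kappa_8^4}{4320}
-{\cal P}+O(v^5),\label{eq:O5}
\end{align}
with
\begin{equation}
{\cal P}=|h|^2\alpha_s^2\left[\frac4{27}
\Big(\beta^2+\frac{\kappa_1^2}4\Big)\frac{S_1}{S_8}
+\frac{25}{216}\Big(\beta^2+\frac{\kappa_8^2}4\Big)\right].
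\end{equation}
These expressions hold to all orders in $\alpha_s/\beta$. None has a term
linear in $\alpha_s$, which accounts for the very small NLO corrections near
threshold found in \cite{BBS}. For ${\cal O}_2$ and ${\cal O}_4$ the terms
$\alpha_s^n\beta^{2-n}$ with $n\ge3$ are allowed by power counting, but they
all vanish.

For the optimal basis the expansion of (\ref{eq:O5}) begins with
\begin{align}
1-\ev5&=\Big(\frac{19|h|^2}{72}+\frac1{4320}\Big)\alpha_s^2\beta^2
+\frac{\pi|h|^2}9\,\alpha_s^3\beta+\dots\nonumber\\
&=0.1186\,\alpha_s^2\beta^2+0.1566\,\alpha_s^3\beta+\dots
\label{eq:O5exp}
\end{align}
The NLO correction is $O(v^5)$. Near threshold it is therefore parametrically
smaller than both the NNLO and the N$^3$LO term.

The loss (\ref{eq:O5exp}) cannot be removed by another choice of axis. Take
the $x$ direction along $\kh_\perp$, and let $\chi_R$ be the value of
$\ph\cdot\bpsi_R$ for $\bj$ along $x$. For an axis $\ph+{\bf t}$ with a small
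transverse vector ${\bf t}$, which may depend on $\kh$, Eq.~(\ref{eq:axis})
gives the loss $|\chi_8+t_x|^2+t_y^2+|\chi_1|^2$. Since ${\bf t}$ is real,
the minimum is $({\rm Im}\,\chi_8)^2+|\chi_1|^2$, which is positive for
$\sin\theta\ne0$. At NNLO its angular average is
\begin{equation}
\Big(\frac{4|h|^2}{27}+\frac{25}{486}+\frac1{4320}\Big)\alpha_s^2\beta^2
=0.1181\,\alpha_s^2\beta^2 .
\end{equation}
At this order the best axis recovers less than one percent of the loss.

We turn to ${\cal O}_1$. By the selection rule, a spin singlet requires
radiation. Spin-independent couplings and emission from the incoming partons
leave the pair in a triplet. By (d), the leading singlet amplitude is then of
order $gv^2$. It comes from the part of the chromomagnetic interaction that
is odd in the two spins,
\begin{equation}
-\frac g{2m}(\bs_1-\bs_2)\cdot{\bf B}^a\,(T_t^a-T_{\bar t}^a).
\end{equation}
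The operator $\bs_1-\bs_2$ has matrix element $\bj$ between the triplet and
the singlet. The colour operator turns the state $T^c$ into $\{T^a,T^c\}$,
with squared norms $c_1=2/3$ and $c_8=5/3$ in the two colour channels.

Let the final pair have energy $zm\beta^2$ above $2m$, so that
$E_g=(1-z)m\beta^2$. Let $\phi_R$ be the regular S-wave eigenfunction of
$H_R$ at this energy, with $\phi_R(0)=1$. Before the emission the pair is
described by the outgoing Green function $G$, which satisfies
$(H_8-m\beta^2)G=\delta^3({\bf r})$. First-order perturbation theory gives
\begin{equation}
\frac{d\sigma_{\rm sing}}{\sigma_{\rm Born}}
=\frac{E_g\,dE_g}{4\pi^2}\,\frac{g^2}{4m^2}\,\frac23
\sum_Rc_R\,\Phi_R\,|A_R|^2,\qquad
A_R=-E_g\int d^3r\,\phi_RG .
\label{eq:M1}
\end{equation}
The factor $2/3$ is the gluon polarisation sum averaged over directions, and
$\Phi_R$ is the Coulomb spectral density at the origin \cite{FKS,NRR}:
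\begin{equation}
\Phi_R(z)=\frac{\pi a_R\,\theta(z)}{1-e^{-\pi a_R/\sqrt z}}
+\theta(a_R)\frac{\pi a_R^3}2\sum_{n\ge1}\frac1{n^3}\,
\delta\Big(z+\frac{a_R^2}{4n^2}\Big).
\end{equation}
The discrete terms describe radiative capture into pseudoscalar toponium.

To find $A_R$, multiply the equation for $G$ by $\phi_R$ and integrate. This
gives
\begin{equation}
A_R=1-(\kappa_R-\kappa_8)\int d^3r\,\phi_RG/r ,
\end{equation}
and in particular $A_8=1$. For the colour singlet we use the standard Coulomb
integrals (see \cite{WW} for the first)
\begin{align}
G(r)&=\frac m{4\pi}\int_K^\infty ds\,e^{-sr}
\Big(\frac{s+K}{s-K}\Big)^{m\kappa_8/2K},\nonumber\\
\int_0^\infty dr\,r\,e^{-sr}\phi_1(r)&=\frac1{s^2-K'^2}
\Big(\frac{s-K'}{s+K'}\Big)^{m\kappa_1/2K'},
\end{align}
where $K'=K\sqrt z$. Substituting $s=K/x$ and continuing to $K=-im\beta$, we
find
\begin{equation}
A_1(z)=1-i(a_1-a_8)\int_0^1\frac{dx}{1-zx^2}\,
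\exp\Big[ia_8\artanh x-ia_1\frac{\artanh(x\sqrt z)}{\sqrt z}\Big].
\label{eq:A1}
\end{equation}
The total cross section is $S_8\sigma_{\rm Born}$ at leading order in $v$.
Hence
\begin{equation}
\ev1=1-\frac{2\alpha_s\beta^4}{9\pi S_8}\int_{-\infty}^1dz\,(1-z)
\big[2\Phi_1|A_1|^2+5\Phi_8\big]+O(v^6).
\label{eq:O1}
\end{equation}

For the fixed-order expansion we use
$\Phi_R=\theta(z)[\sqrt z+\pi a_R/2+\pi^2a_R^2/(12\sqrt z)]+O(a_R^3)$, which
holds as a distribution \cite{NRR}. Eq.~(\ref{eq:A1}) gives
\begin{gather}
|A_1|^2=1+a_8(a_1-a_8)(2U-T^2)+O(a_R^4),\nonumber\\
T=\frac{\artanh\sqrt z}{\sqrt z},\qquad
U=\int_0^1dx\,\frac{\artanh x}{1-zx^2}.
\end{gather}
The integrals of $T^2$ and $U$ over $0<z<1$ with weight $(1-z)\sqrt z$ are
$\pi^2/9-2/3$ and $5/18$. The integral in (\ref{eq:O1}) is therefore
\begin{equation}
\frac{28}{15}+\frac{11\pi}{24}\frac{\alpha_s}\beta
+\Big(\frac{151\pi^2}{324}-\frac{11}{18}\Big)\frac{\alpha_s^2}{\beta^2}+\dots
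\end{equation}
Dividing by $S_8$, we obtain the leading threshold terms at NLO, NNLO and
N$^3$LO:
\begin{equation}
1-\ev1=\frac{56}{135\pi}\,\alpha_s\beta^4
+\frac{221}{1620}\,\alpha_s^2\beta^3
+\Big(\frac{6647\pi}{58320}-\frac{11}{81\pi}\Big)\alpha_s^3\beta^2+\dots
\label{eq:O1exp}
\end{equation}

We now leave the threshold region. Let $M$ be the mass of the pair and
$\beta_M=\sqrt{1-4m^2/M^2}$. In the pair rest frame $\bar u\gamma_5v$
vanishes on triplet states and has modulus $\sqrt2M$ on the singlet. Up to a
phase, the singlet part of $\bar u\Gamma v$ is therefore
$\Tr[(\slashed k_1+m)\Gamma(\slashed k_2-m)\gamma_5]/(\sqrt2M)$. This trace
is zero for $\Gamma=\gamma^\mu$, which removes every diagram with a single
gluon on the top line.

For two gluons with incoming momenta $q_{1,2}$, on shell or not, and
polarisations $e_{1,2}$, the trace is the one familiar from the two-photon
coupling of a pseudoscalar. It gives
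\begin{equation}
{\cal M}_{\rm sing}=\frac{2\sqrt2\,g^2m}M\,\epsilon(e_1,e_2,q_1,q_2)
\Big[\frac{T^aT^b}{D_1}+\frac{T^bT^a}{D_2}\Big],\qquad
D_i=(k_1-q_i)^2-m^2 .
\label{eq:master}
\end{equation}
Put $\nu=q_1\cdot q_2$ and $X=\nu^2-q_1^2q_2^2$. In the pair rest frame
$D_{1,2}=-\nu\pm\beta_M\sqrt X\cos\vartheta$, where $\vartheta$ is the angle
between ${\bf k}_1$ and ${\bf q}_1$. We sum over colours and integrate over
the two-body phase space $d\Pi$ of the pair:
\begin{gather}
\int d\Pi\sum|{\cal M}_{\rm sing}|^2
=\frac{4g^4m^2}{3\pi M^2}\,|\epsilon(e_1,e_2,q_1,q_2)|^2
\Big(8\tau_2-\frac{\tau_1}\nu\Big),\label{eq:square}\\
\tau_1=\frac1{\sqrt X}\artanh\frac{\beta_M\sqrt X}\nu,\qquad
\tau_2=\frac{\beta_M}{\nu^2-\beta_M^2X}.\nonumber
\end{gather}
Here $\tau_n$ is $\beta_M$ times the angular average of $(-D_1)^{-n}$.

At NLO the selection rule leaves only $q\bar q\to t\bar tg$ in
$\sigma_{\rm sing}$, and (\ref{eq:master}) describes it completely, with
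$q_1^2=\shat$ and $q_2^2=0$. The light quark tensor, averaged over the beam
direction, is $\frac43\shat$ times the polarisation sum of the virtual gluon.
The sum of $|\epsilon|^2$ over polarisations is $2\nu^2$. With $y=M^2/\shat$
this yields
\begin{equation}
\sigma_{\rm sing}=\frac{2\alpha_s^3}{81\shat}\int_\rho^1dy\,(1-y)
\big[8\beta_M-(1-\beta_M^2)\artanh\beta_M\big].
\end{equation}
The integral is finite and is done by substituting $y=\rho\cosh^2\xi$. With
$\sigma_{\rm Born}=4\pi\alpha_s^2\beta(2+\rho)/(27\shat)$ and
$Y=\artanh\beta$, the result at all energies is
\begin{align}
\ev1&=1-\frac{2\alpha_s}{3\pi}\,\frac{8I_1-I_2}{\beta(2+\rho)}
+O(\alpha_s^2),\label{eq:NLO}\\
I_1&=\tfrac14\beta(2+\rho)-\tfrac14\rho(4-\rho)Y,\nonumber\\
I_2&=\rho\Big[Y^2+2Y\ln(1+e^{-2Y})-{\rm Li}_2(-e^{-2Y})-\frac{\pi^2}{12}
-\Big(1-\frac\rho2\Big)Y+\frac\beta2\Big].\nonumber
\end{align}
Both $I_1$ and $I_2$ behave as $4\beta^5/15$ for $\beta\to0$. This reproduces
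the first term of (\ref{eq:O1exp}) and checks the effective theory
calculation (\ref{eq:M1}) against full QCD. For $\shat\to\infty$ the NLO
correction tends to $-4\alpha_s/(3\pi)$.

From NNLO on, the high-energy limit of (\ref{eq:reac}) is dominated by the
fusion of two $t$-channel gluons. We use $k_T$ factorisation \cite{CCH} in
the form given by Ball and Ellis \cite{BE}. Let $\tilde\sigma$ be the Born
cross section for gluons with momenta $q_i=x_ip_i+q_{i\perp}$, virtualities
$Q_i^2=-q_i^2$ and polarisations $x_ip_i/Q_i$. Its flux factor is $2\tilde s$
with $\tilde s=x_1x_2\shat$, and it is averaged over colours and over the
relative azimuth $\varphi$. The impact factor is
\begin{equation}
H(\gamma_1,\gamma_2)={\sf M}\Big[m^2\!\int\frac{d\tilde s}{\tilde s}\,
\tilde\sigma\Big],\qquad
{\sf M}[f]=\prod_{i=1}^2\gamma_i\int_0^\infty\frac{dQ_i^2}{Q_i^2}
\Big(\frac{Q_i^2}{m^2}\Big)^{\gamma_i}f .
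\end{equation}
In the $\overline{\rm MS}$ scheme at scale $m$, the leading poles at
$\omega=0$ of the moments
$\Sigma_{ij}=\int_0^1d\rho\,\rho^{\omega-1}m^2\sigma_{ij}$ are then
\begin{align}
\Sigma_{gg}&=H(\gamma,\gamma)R^2,\nonumber\\
\Sigma_{qg}&=\tfrac49\big[H(\gamma,\gamma)R^2-H(\gamma,0)R\big],\nonumber\\
\Sigma_{q\bar q}&=\tfrac{16}{81}
\big[H(\gamma,\gamma)R^2-2H(\gamma,0)R+H(0,0)\big].
\label{eq:BE}
\end{align}
Here $\gamma=3\alpha_s/(\pi\omega)+O(\alpha_s^4)$ is the solution of
$2\psi(1)-\psi(\gamma)-\psi(1-\gamma)=\pi\omega/(3\alpha_s)$, and
$R=1+\frac83\zeta_3\gamma^3+\dots$ is the universal function in Eq.~(2.28) of
\cite{BE}. The singlet projector acts only on the top line and depends only
on the top momenta. Eq.~(\ref{eq:BE}) therefore holds for $\sigma_{\rm sing}$
once $H$ is computed from (\ref{eq:square}).

In these kinematics $|\epsilon|=\frac12\tilde s\,|\sin\varphi|$ and
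$2\nu=M^2+Q_1^2+Q_2^2$. The powers of $\tilde s$ cancel, and since
$d\tilde s=dM^2$,
\begin{gather}
H_{\rm sing}=\frac{\pi\alpha_s^2}{48}\,{\sf M}\big[m^4(8J_a-J_b)\big],
\nonumber\\
J_a=\int_{4m^2}^\infty\frac{dM^2}{M^2}\,\tau_2,\qquad
J_b=\int_{4m^2}^\infty\frac{dM^2}{M^2}\,\frac{\tau_1}\nu .
\end{gather}
To evaluate these integrals we note that $\tau_1$ is the spectral function of
the scalar triangle, which has no anomalous threshold for spacelike $q_i$:
\begin{equation}
\int_{4m^2}^\infty\frac{dM^2\,\tau_1}{M^2-P^2}
=\int\frac{dy_0\,dy_1\,dy_2\;\delta(1-y_0-y_1-y_2)}
{m^2+y_0y_1Q_1^2+y_0y_2Q_2^2-y_1y_2P^2}.
\label{eq:tri}
\end{equation}
Differentiating with respect to the squared mass of the uncut line, at
$P^2=0$, gives
\begin{equation}
J_a=\int_0^1\frac{dx\,dy\;x(1-x)}
{\{m^2+x(1-x)[yQ_1^2+(1-y)Q_2^2]\}^2}.
\label{eq:Ja}
\end{equation}
For $J_b$ we use the identity
$\partial\tau_1/\partial m^2=-2\nu\tau_2/(M^2-4m^2)$. Since $\tau_1$ vanishes
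at threshold, it implies
\begin{equation}
-2m^2\frac{\partial J_b}{\partial m^2}=J_c-J_a,\qquad
J_c=\int_{4m^2}^\infty\frac{dM^2\,\tau_2}{M^2-4m^2}.
\label{eq:Jb}
\end{equation}
By the same identity, $J_c$ is minus the $m^2$ derivative of (\ref{eq:tri})
at $P^2=-Q_1^2-Q_2^2$, where $M^2-P^2=2\nu$. At that point the Feynman
denominator is symmetric under $(y_1,y_2)\to(1-y_1,1-y_2)$, so
\begin{equation}
J_c=\frac12\int_0^1\frac{dy_1\,dy_2}
{[m^2+y_1(1-y_1)Q_1^2+y_2(1-y_2)Q_2^2]^2}.
\label{eq:Jc}
\end{equation}

The Mellin transforms of (\ref{eq:Ja}) and (\ref{eq:Jc}) are Euler integrals.
With $\gamma_+=\gamma_1+\gamma_2$ they are ${\sf M}[m^4J_a]=WB$ and
${\sf M}[m^4J_c]=WB'/2$, where
\begin{equation}
W=\prod_i\frac{\pi\gamma_i}{\sin\pi\gamma_i},\qquad
B=\frac{\Gamma(2-\gamma_+)^2}{\Gamma(4-2\gamma_+)},\qquad
B'=\Gamma(2-\gamma_+)\prod_i\frac{\Gamma(1-\gamma_i)}{\Gamma(2-2\gamma_i)}.
\end{equation}
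By dimensional analysis, the operator $-m^2\partial/\partial m^2$ in
(\ref{eq:Jb}) becomes multiplication by $2-\gamma_+$ under the transform. The
spin-singlet impact factor is therefore
\begin{equation}
H_{\rm sing}(\gamma_1,\gamma_2)=\frac{\pi\alpha_s^2}{48}\,W
\left[8B-\frac{B'-2B}{4(2-\gamma_+)}\right].
\label{eq:H}
\end{equation}
Together with (\ref{eq:BE}) it gives the leading logarithm at every order. At
the origin it equals $H_0=5\pi\alpha_s^2/192$, in agreement with the direct
integration of (\ref{eq:square}) for on-shell gluons.

The terms needed through N$^3$LO are
\begin{align}
\frac{H_{\rm sing}(\gamma,0)}{H_0}&=1+\frac{17}{10}\gamma
+\frac{191}{60}\gamma^2+\Big(\frac{2237}{360}-2\zeta_3\Big)\gamma^3+\dots,
\nonumber\\
\frac{H_{\rm sing}(\gamma,\gamma)}{H_0}&=1+\frac{17}5\gamma
+\Big(\frac{197}{15}-\frac{23\zeta_2}{10}\Big)\gamma^2\nonumber\\
&\quad+\Big(\frac{2363}{45}-\frac{77\zeta_2}{10}
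-\frac{87\zeta_3}5\Big)\gamma^3+\dots
\end{align}
With $L=\ln(1/\rho)$, the leading logarithms for reaction (\ref{eq:reac}) are
\begin{align}
\sigma_{\rm sing}\simeq\frac{5\alpha_s^4}{108\pi m^2}\Big[&
\Big(\frac{203}{30}-\frac{23\zeta_2}{10}\Big)L\nonumber\\
&+\frac{3\alpha_s}{2\pi}\Big(\frac{481}{12}-\frac{77\zeta_2}{10}
-\frac{67\zeta_3}5\Big)L^2+\dots\Big].
\end{align}
The spin-summed impact factor is Eq.~(3.12) of \cite{BE}. If
$\sigma_{\rm sing}$ and $\sigma$ in (\ref{eq:O1def}) are truncated at the
same order, their ratio tends to the ratio of the leading coefficients as
$\shat\to\infty$. Table~1 lists the resulting limits of $\ev1$. Their growth
with the order reflects the triple pole of the spin-summed impact factor at
$\gamma_+=1$. That pole is due to the $s$-channel gluon \cite{BE}, which
produces only triplets, and it is absent from (\ref{eq:H}).

\begin{table}[ht]
\centering
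\begin{tabular}{lccc}
\hline
 & NLO & NNLO & N$^3$LO\\
\hline
$gg$ & 0.213 & 0.462 & 0.586\\
$qg$ & 0.213 & 0.516 & 0.641\\
$q\bar q$ & -- & 0.631 & 0.724\\
\hline
\end{tabular}
\caption{Limit of $\ev1$ for $\shat\to\infty$ in the $\overline{\rm MS}$
scheme at scale $m$, from the Taylor coefficients of the two impact factors.
Gluon exchange enters the $q\bar q$ channel only at NNLO.}
\end{table}

In summary, we have carried the spin correlations in $q\bar q\to t\bar tX$
beyond NNLO at both ends of the energy range. Near threshold, the leading
corrections to all five correlations (\ref{eq:obs}) are determined to all
orders in $\alpha_s/\beta$. For the beam and optimal axes they begin at NNLO,
and no change of axis removes them. For $\langle4\,\bs_1\cdot\bs_2\rangle$ we
have also given the NLO correction in closed form and the leading high-energy
logarithms to all orders in every parton channel.

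\subsubsection*{Discussion}
The all-order results rest on the threshold effective theory and on $k_T$
factorisation. They fix limits of the N$^3$LO and higher corrections, not
their values at intermediate energies. All results are at parton level and
neglect the top width. The resummed threshold formulae therefore apply to
physical top quarks for $m\beta^2\gg\Gamma_t$. Their expansion coefficients
are exact constraints on any fixed-order calculation with on-shell top
quarks. Predictions for hadron collisions also require matching to the NNLO
results and convolution with parton densities, which we have not carried out.

\end{document}
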